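# Rotating figures that cannot be isolated: the Wahlquist fluid at arbitrary rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact obstruction for a surface of revolution to bound an isolated rotating body in General Relativity, and we apply it to the Wahlquist perfect fluid of Carter's family [A]. No singularity-free body contained in Wahlquist's coordinate patch has an asymptotically flat vacuum exterior, whatever its rotation and compactness. Earlier proofs rest on expansions in the angular velocity. We also show, for the whole Wahlquist family, that not even a piece of the surface of zero pressure can be matched to the Kerr metric.

## 1. Introduction

A Newtonian figure of equilibrium must meet two demands: the fluid must be in balance, and the potential must continue to an exterior field that decays at infinity. The Maclaurin spheroids meet both from zero rotation upwards. The Jacobi ellipsoids meet both only beyond a finite angular momentum, so no expansion about the sphere detects them.

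In General Relativity the second demand is the matching to an asymptotically flat vacuum. Krasiński [1] approached it through spaces foliated by ellipsoids. Papakostas [2] admitted general surfaces of revolution and gave sufficient conditions for such foliations in Carter's family [A]. Those conditions do not decide whether a surface can bound an isolated body. He proposed, as a further problem, to study the zero-pressure surface of the Wahlquist solution [3] as a surface of revolution, in order to explain why it does not match the Kerr metric.

Mars and Senovilla [4] showed that a given interior fixes a surface of revolution in the Euclidean space of Weyl's coordinates, together with overdetermined data for the exterior field. For the Wahlquist interior, Bradley, Fodor, Marklund and Perjés [5] proved that no asymptotically flat exterior exists at second order in the angular velocity. The later studies [6], [7] are also perturbative. These results exclude a family of matchings that reaches the static limit. But the matching conditions are equations on the parameters, and they could hold at some finite rotation. To our knowledge this possibility has not been excluded.

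The purpose of this paper is to exclude it. We start from a differential inequality for the Weyl conformal factor, found by Han, Khuri, Weinstein and Xiong [8] in their work on black hole uniqueness. We turn it into a condition on the surface of a material body, by comparison with Schwarzschild fields, and we prove that the Wahlquist surface violates this condition.

In section 2 we describe the exterior and interior spaces. In section 3 we prove the obstruction, which holds for any kind of matter (Theorem I). In section 4 we prove the main result (Theorem II). Section 5 treats local matching to the Kerr metric (Theorem III), and section 6 lists what remains open.

## 2. Stationary, axially symmetric exteriors and the Wahlquist solution

**Hypothesis 2.1.** The exterior is an asymptotically flat vacuum space with metric

$$ds^2=e^{2\nu}dt^2-\rho^2e^{-2\nu}(d\varphi-\omega\,dt)^2-e^{-2\nu-2q}(d\rho^2+dz^2).\tag{2.1}$$

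It occupies the region $\mathcal D$ of the half-plane $\rho>0$ outside the meridian $\mathcal C$ of a smooth surface of revolution, with poles $(0,\pm z_0)$. The functions $\nu,\omega,q$ are smooth up to the surface and across the axis. The axis is regular, so $q=0$ there, and $q\to0$ at infinity.

This is the setting of [4], except that ergoregions are allowed. There are no horizons, and the axial circles are spacelike. No equatorial symmetry is assumed.

Put $a=d\nu$ and $b=\frac12\rho e^{-2\nu}d\omega$, and let $\nabla$ refer to the flat $(\rho,z)$ plane. The vacuum equations are

$$\nabla^2\nu+\frac{\nu_\rho}{\rho}=2|b|^2,\qquad \nabla\cdot(\rho^3e^{-4\nu}\nabla\omega)=0,\tag{2.2}$$

$$q_\rho+iq_z=-\rho\left[(a_\rho+ia_z)^2-(b_\rho+ib_z)^2\right].\tag{2.3}$$

The divergence of (2.3), with (2.2), gives the inequality of [8]:

$$\nabla^2q=|a|^2-3|b|^2\le\frac{|\nabla q|}{\rho}.\tag{2.4}$$

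Equality holds when $b=0$.

By a matching we mean the Darmois conditions on a hypersurface that preserves both symmetries. The scalar products of the Killing vectors and their first derivatives then agree on the two sides. Hence the interior determines $d\rho$, $a$, $b$ and $q$ at each point of $\mathcal C$, and (2.3) determines the full exterior differential $dq$ there.

The identification of the Killing vectors contains two free constants [4]: the scale of $t$ and the angular velocity at infinity. Changing them rescales $(\rho,z)$ and leaves $q$ and the one-forms $a,b$ unchanged. We shall never use the limits of $\nu$ and $\omega$ at infinity, so we may fix these constants as we please.

We turn to the interior. For $x>-1$ let

$$G(x)=x(1+x)\int_0^1\frac{dr}{1+x(1-r^2)},\qquad M(x)=G(x)-\kappa^2x,\tag{2.5}$$

so that $G(\sinh^2Y)=Y\sinh Y\cosh Y$ and $G(-\sin^2X)=-X\sin X\cos X$. Replace Wahlquist's coordinates $\zeta,\xi$ (see [3], or equations (19)–(23) of [5]) by $k\zeta=\sin X$ and $k\xi=\sinh Y$, and put

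$$u=\sin^2X,\qquad s=\sinh^2Y,\qquad \Sigma=u+s,$$

$$Q=\kappa^2k^2+u+M(-u),\qquad P=\kappa^2k^2-s+M(s).$$

The axis is at the first positive zero $Y_0$ of $P$. Write $s_0=\sinh^2Y_0$, $\delta=s_0-s$ and $\Delta=s_0+u$. Up to a constant factor, the singularity-free Wahlquist metric is

$$ds^2=\frac Q\Sigma\Big(\frac{dt}{C}-C\delta\,d\varphi\Big)^2-\frac P\Sigma\Big(\frac{dt}{C}-C\Delta\,d\varphi\Big)^2-\Sigma\Big(\frac{dX^2}{Q}+\frac{dY^2}{P}\Big),\tag{2.6}$$

with $C=2/|P_Y(Y_0)|$. This is Carter's form in the coordinates $\sin X$ and $\sinh Y$. The fluid has $\mu+3p=\mu_0>0$, and

$$p=\tfrac12\mu_0(1-f),\qquad f=\frac{Q-P}{\Sigma}=1+\frac{M(-u)-M(s)}{\Sigma}.\tag{2.7}$$

The northern half is $X\ge0$, $0\le Y\le Y_0$, and the equatorial plane is $XY=0$.

**Hypothesis 2.2.** The pressure is positive at the centre $(0,Y_0)$, and the body lies in Wahlquist's coordinate patch $|X|<\pi/2$.

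By (2.7) this means $0<M(s_0)<\kappa^2$, that is

$$Y_0\tanh Y_0<\kappa^2<Y_0\coth Y_0,\qquad 0<Y_0<\infty.\tag{2.8}$$

Slow rotation is the edge $Y_0\to0$, $0<\kappa<1$, of this region. We impose no energy condition.

## 3. Surfaces of revolution that cannot bound an isolated body

Let $W=e^{2q}-1$, and let $n$ be the normal of $\mathcal C$ pointing into the vacuum.

**Theorem I**

Assume Hypothesis 2.1. Suppose that $\nu_z=\pm g$ at the poles $(0,\pm z_0)$, with $g>0$, and let $K=\nu_{\rho\rho}/\nu_z$ at the north pole. Then the following two conditions cannot both hold.

A. At every point of $\mathcal C$ other than the poles,

$$\partial_nW\le0,\qquad \rho|\nabla W|\ge2W.\tag{3.1}$$

B. The half-height $z_0$ and the polar data satisfy

$$K>g,\qquad z_0>\frac{K}{K^2-g^2}.\tag{3.2}$$

*Proof.* Choose $l\in(0,z_0)$ with $l/(z_0^2-l^2)=g$. Let $q_0$ be the function $q$ of the Schwarzschild metric whose horizon is the segment $|z|\le l$ of the axis:

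$$e^{2q_0}=\frac{x^2-y^2}{x^2-1},\qquad \rho^2=l^2(x^2-1)(1-y^2),\qquad z=lxy.$$

For $\rho>0$ it is positive and satisfies

$$\nabla^2q_0=\frac{|\nabla q_0|}{\rho},\qquad \rho|\nabla q_0|=1-e^{-2q_0}.\tag{3.3}$$

By (2.3), at the axis and at the poles,

$$\frac{2q}{\rho^2}\to\nu_z^2,\qquad \frac{2q_0}{\rho^2}\to\frac{l^2}{(z^2-l^2)^2}.\tag{3.4}$$

So $q/q_0$ is continuous on $\mathcal C$ and equals 1 at both poles. Let $\theta\le1$ be its minimum on $\mathcal C$.

For any constant $\theta'\ge0$, the function $\psi=q-\theta'q_0$ satisfies $\nabla^2\psi\le|\nabla\psi|/\rho$. It vanishes on the exterior axis and at infinity. The inequality is a linear elliptic one with locally bounded drift in $\rho>0$, so the strong minimum principle and Hopf's boundary lemma apply [9]. There are three cases.

1. *$\theta\le0$.* The minimum of $q$ over the closure of $\mathcal D$ is attained at a point of $\mathcal C$ that is not a pole. Since $g>0$, $q$ is not constant. Hopf's lemma gives $\partial_nq>0$ there, against A.

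2. *$0<\theta<1$.* Then $q\ge\theta q_0$ in $\mathcal D$, with equality at a point of $\mathcal C$ that is not a pole. There the tangential derivatives agree, and A gives $0\ge\partial_nq\ge\theta\,\partial_nq_0$. Hence, by strict concavity,
$$\rho|\nabla q|\le\theta(1-e^{-2q_0})<1-e^{-2\theta q_0}=1-e^{-2q}.$$
This says $\rho|\nabla W|<2W$, against A.

3. *$\theta=1$.* Then $q\ge q_0$ in $\mathcal D$. By (3.4), $\nu_z^2\ge l^2/(z^2-l^2)^2$ on the axis $z\ge z_0$, with equality at $z_0$. On the axis (2.2) gives $\nu_{zz}=-2\nu_{\rho\rho}$. Differentiating at $z_0$ we obtain $K\le K_0$, where $K_0=z_0/(z_0^2-l^2)$. If $K>g$, it follows that
$$z_0=\frac{K_0}{K_0^2-g^2}\le\frac{K}{K^2-g^2},$$
against B. ∎

## 4. The case of the Wahlquist solution

**Theorem II**

No Wahlquist body satisfying Hypothesis 2.2 can be matched to an exterior satisfying Hypothesis 2.1.

We suppose that a matching exists and verify both conditions of Theorem I. The matching surface is necessarily $p=0$. The interior data are symmetric about the equator, and (3.1) passes to limits. It therefore suffices to work on the northern meridian, where $u,s>0$.

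### A. The meridian

The second divided difference of (2.5) is

$$G[x_1,x_2,x_3]=\int_0^1\frac{r^2\,dr}{\prod_{i=1}^3\big(1+x_i(1-r^2)\big)}.\tag{4.1}$$

It is positive and decreases in each argument. In particular $M$ is strictly convex, and $M(0)=0$. The northern meridian is therefore the arc

$$M(-u)=M(s)=m,\qquad 0<m\le M(s_0).$$

Both $u$ and $s$ increase with $m$, from the equator to the pole. With $B(x)=G[-u,s,x]$ we have $M(x)=m+(x+u)(x-s)B(x)$. Define

$$\beta_1=B(-u),\quad\beta_2=B(s),\quad\beta=B(s_0),\quad S=\sin2X,\quad H=\sinh2Y,$$

$$\tau=-M'(-u)=\Sigma\beta_1,\qquad\sigma=M'(s)=\Sigma\beta_2,\qquad \ell=M(s_0)-m=\beta\delta\Delta.$$

On the meridian $dm=\tau\,du=\sigma\,ds$, and

$$P=\delta-\ell=\delta P_0,\qquad Q=\Delta-\ell=\Delta Q_0,\qquad P_0=1-\beta\Delta,\qquad Q_0=1-\beta\delta,$$

$$Q_X=S(1+\tau),\qquad P_Y=-H(1-\sigma).\tag{4.2}$$

Convexity gives $\ell\ge\sigma\delta$, so $P\le\delta(1-\sigma)$. We also put

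$$n_1=\tfrac14S^2\beta_1^2,\qquad n_2=\tfrac14H^2\beta_2^2,\qquad \bar B=\frac6{\Sigma^3}\int_{-u}^s(x+u)(s-x)B(x)\,dx.$$

Thus $\bar B$ is an average of $B$ over $[-u,s]$.

The function $M$ satisfies

$$2x(1+x)M'-(1+2x)M=x(1+x)-\kappa^2x,\tag{4.3}$$

and consequently

$$\big(x(1+x)M'^2\big)'=(2M+1+2x-\kappa^2)M'.\tag{4.4}$$

Integrating (4.4) from $-u$ to $s$ gives $\Sigma^2(n_1+n_2)=2\int_{-u}^s(m-M)\,dx$, that is

$$n_1+n_2=\tfrac13\Sigma\bar B.\tag{4.5}$$

Equation (4.4) at $-u$, and the difference of (4.3) at $s$ and at $-u$, give

$$\frac{d(\Sigma^2n_1)}{dm}=\kappa^2-2m-1+2u=\Sigma+\frac{2n_1}{\beta_1}-\frac{2n_2}{\beta_2}.$$

Since $d\Sigma/dm=1/\sigma+1/\tau$, along the meridian we obtain

$$\frac{dn_1}{ds}=\beta_2-\tfrac23\bar B.\tag{4.6}$$

### B. Estimates

Define

$$\chi=\frac1\sigma-\frac1\tau,\qquad \varepsilon_1=\frac{\beta^{-1}-\beta_1^{-1}}{\Delta}-1,\qquad \varepsilon_2=\frac{\beta^{-1}-\beta_2^{-1}}{\delta}-1,$$

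$$\vartheta=\frac{\delta}{\delta+\Delta},\qquad c=\frac{2Y}{H}.$$

These satisfy

$$\Delta\varepsilon_1=\delta\varepsilon_2+\Sigma(\chi-1),\qquad \Delta=\delta+\Sigma.\tag{4.7}$$

**Lemma 4.1**

On the northern meridian:

(a) $1\le\chi\le2$ and $\chi\le\dfrac{12}{5(1+c)}$. In particular $\sigma<1$.

(b) $(1-\sigma)\bar B\le\beta_2\le\bar B$.

(c) $d\beta_2/ds\le0$.

(d) $P\beta_1\le1$.

(e) Away from the pole, $\vartheta\chi\le1+\varepsilon_2\le\chi$.

*Proof.* Put

$$\eta=\frac{\cos X}{\cosh Y},\qquad \lambda=1-\eta^2=\frac{\Sigma}{1+s},\qquad T=\tanh^2Y,\qquad \Pi=5+8\eta+2\eta^2.$$

In (4.1) substitute $y=(1+s)(1-r^2)/(1+s(1-r^2))$. With $h=(x-s)/(1+s)$ this gives

$$(1+s)B(x)=I_T(h)=\int_0^1\frac{w_T(y)\,dy}{(1-\lambda y)(1+hy)},\qquad w_T=\tfrac12\sqrt{(1-y)(1-Ty)}.\tag{4.8}$$

Thus $\sigma=\lambda I_T(0)$ and $\tau=\lambda I_T(-\lambda)$.

We use Chebyshev's inequality in the following form: multiplying a positive weight by a positive increasing function cannot lower the mean of an increasing function. At fixed $\lambda$ and $h$, the mean of an increasing function for the weight in (4.8) is therefore largest at $T=0$ and smallest at $T=1$. We estimate these two extremes first.

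For $T=0$ write $\eta=\cos\alpha$. The integrals are elementary:

$$\lambda I_0(0)=1-\alpha\cot\alpha,\qquad I_0(0)+2\eta^2I_0(-\lambda)=1.$$

The function $(8+7\eta)\sin\alpha/\Pi-\alpha$ vanishes at $\alpha=0$, and its derivative is $4(1-\eta)^3(1+\eta)/\Pi^2\ge0$. Hence

$$I_0(0)\ge\frac5\Pi,\qquad I_T(-\lambda)\le I_0(-\lambda)\le\frac{4+\eta}{\eta\Pi}.\tag{4.9}$$

The ratio $\tau/\sigma$ is the mean of $1/(1-\lambda y)$, so it is at most its value at $T=0$. Therefore

$$\frac\sigma\tau\ge\frac{5\eta}{4+\eta}\ge\eta.\tag{4.10}$$

For $T=1$, the inequality $-\log\eta^2\le\lambda/\eta$ gives

$$\sigma\ge\lambda I_1(0)=\frac12\Big(1+\frac{\eta^2\log\eta^2}{\lambda}\Big)\ge\frac{1-\eta}2.\tag{4.11}$$

(a) Since $\chi=(1-\sigma/\tau)/\sigma$, (4.10) and (4.11) give $\chi\le2$.

For the lower bound use $w_T\le\frac12\sqrt r$, where now $r=1-\lambda y$. For $0<\varsigma<1$,

$$\sigma-\varsigma^2\tau\le\frac12\int_{\varsigma^2}^1(r-\varsigma^2)r^{-3/2}dr=(1-\varsigma)^2.$$

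The choice $\varsigma=1/(1+\tau)$ gives $\sigma\le\tau/(1+\tau)$, which is $\chi\ge1$.

Next, $I_T(0)/I_0(0)$ is the mean of the decreasing function $\sqrt{1-Ty}$ for the weight $w_0/(1-\lambda y)$. It is at least its value at $\lambda=1$, which is $(1+c)/2$. With (4.9) and (4.10),

$$\chi\le\frac{8\Pi}{5(4+\eta)(1+\eta)(1+c)}\le\frac{12}{5(1+c)},$$

because $3(4+\eta)(1+\eta)-2\Pi=(1-\eta)(2+\eta)$.

(b) $B$ decreases, so $\bar B\ge\beta_2$. For $h<0$ the ratio $I_T(h)/I_T(0)$ is largest at $T=0$, and so is its average $\bar B/\beta_2$. The value at $T=0$ follows from (4.5) with $s=0$ and $u=\lambda$. Thus

$$\frac{\bar B}{\beta_2}\le\frac{3\eta^2I_0(-\lambda)^2}{I_0(0)}\le\frac{3(4+\eta)^2}{5\Pi}\le\frac2{1+\eta}\le\frac1{1-\sigma}.$$

We used $10\Pi-3(4+\eta)^2(1+\eta)=(1-\eta)(2+10\eta+3\eta^2)$ and (4.11).

(c) From $\beta_2=M'(s)/\Sigma$,

$$\frac{\Sigma}{\beta_2}\frac{d\beta_2}{ds}=\frac{2G[s,s,s]}{\beta_2}-1-\frac\sigma\tau.$$

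The ratio $G[s,s,s]/\beta_2$ is the mean of the decreasing function $1-\lambda y$. It is at most its value at $T=1$, namely $1/(4I_1(0))\le(1+\eta)/2$. Now use (4.10).

(d) By (4.10), $ds/du\le1/\eta$. So $\sqrt{1+s}+\sqrt{1-u}$ does not increase towards the pole, and $\sqrt{1+s_0}\le(1+\eta)\sqrt{1+s}$. This gives

$$h_0:=\frac{\delta}{1+s}\le\eta(2+\eta)\le3.\tag{4.12}$$

With $P\le\delta(1-\sigma)$, (4.9) and (4.11),

$$P\beta_1\le\frac{(2+\eta)(1+\eta)(4+\eta)}{2\Pi}=1-\frac{(1-\eta)(2+4\eta+\eta^2)}{2\Pi}.$$

(e) Let $E(h)$ be the mean of $y$ for the weight in (4.8). It decreases with $h$. From $I_T(0)=I_T(h)(1+hE(h))$ we get

$$\chi=\frac{E(-\lambda)}{I_T(0)},\qquad 1+\varepsilon_2=\frac{E(h_0)}{I_T(0)}.$$

This proves the upper bound.

As $h_0\le3$, the weight for $E(h_0)$ is $(1-y)/(1+3y)$ times an increasing function. Hence

$$E(h_0)\ge\frac13\Big(\frac{9}{2(4\log4-3)}-1\Big)>\frac14,$$

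where the last step is $\log4<39/28$. By (4.10) and (4.12),

$$E(-\lambda)=\frac{1-\sigma/\tau}{\lambda}\le\frac4{(4+\eta)(1+\eta)},$$

$$\vartheta=\frac{h_0}{2h_0+\lambda}\le\frac{\eta(2+\eta)}{1+4\eta+\eta^2}\le\frac{(4+\eta)(1+\eta)}{16}.$$

The last inequality is $(4-11\eta+9\eta^2)+9\eta^3+\eta^4\ge0$, and the quadratic has negative discriminant. So $\vartheta E(-\lambda)\le\frac14<E(h_0)$. ∎

### C. The exterior field on the surface

Scalar products of one-forms now refer to the positive meridional metric, for which $|dX|^2=Q/\Sigma$ and $|dY|^2=P/\Sigma$. From (2.6), $\rho^2=PQ$. Put

$$L=\frac{Q\delta-P\Delta}{\Sigma},\qquad v=\frac L\rho,\qquad N=df,\qquad \Lambda=d\log\rho^2.$$

Then (2.6) also gives

$$e^{2\nu}=\frac{f}{C^2(1-v^2)},\qquad \omega\pm\frac{e^{2\nu}}{\rho}=\frac{f}{C^2(L\pm\rho)}.\tag{4.13}$$

On the meridian $f=1$ and $L=\ell$, and $N$ is an outward normal. Away from the pole the axial circles are spacelike by Hypothesis 2.1, so $0<v<1$. Equivalently,

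$$\rho^2-\ell^2=\delta\Delta\Gamma,\qquad \Gamma=1-\beta(\delta+\Delta)>0.\tag{4.14}$$

Differentiating the second relation in (4.13) and then setting $f=1$, we find

$$V_\pm:=2(1\pm v)(a\pm b)=\pm v\Lambda+(1\mp v)\Big(N\mp\frac{d(L/f)}{\rho}\Big).\tag{4.15}$$

In particular

$$(1+v)V_++(1-v)V_-=2v^2\Lambda+2(1-v^2)N.\tag{4.16}$$

Write $(U_1,U_2)$ for the one-form $U_1S\beta_1\,dX-U_2H\beta_2\,dY$. Its restriction to the meridian is $(U_2-U_1)\,d\ell/\Sigma$. From (2.7), (4.2) and $L/f=\delta-P/f$,

$$N=(1,1),\qquad d(L/f)=(P,Q),\qquad \Lambda=\Big(\frac{1+\tau}{\beta_1Q},\ \frac{1-\sigma}{\beta_2P}\Big).$$

Substitution in (4.15) gives

$$V_\pm=\Big(\frac{1\mp v\varepsilon_1}{Q_0},\ \frac{1\mp v\varepsilon_2}{P_0}\Big).\tag{4.17}$$

Finally, $e^{2q}=e^{-2\nu}|d\rho|^2$. The vacuum equation (2.3) therefore becomes

$$dW=\frac{C^2\rho^2}{4}\big[(V_+\!\cdot V_-)\Lambda-(V_+\!\cdot\Lambda)V_--(V_-\!\cdot\Lambda)V_+\big].\tag{4.18}$$

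The bracket has norm $|V_+||V_-||\Lambda|$. Condition A thus reads

$$dW\cdot N\le0,\qquad W\le\tfrac14C^2\rho^2|V_+||V_-|.\tag{4.19}$$

**Lemma 4.2**

Away from the pole, the restrictions of $V_\pm$ to the meridian are non-negative multiples of $d\ell$, and

$$\tfrac14V_+\!\cdot V_-\ge n_1+\tfrac13\delta\bar B.\tag{4.20}$$

*Proof.* By (4.7) and Lemma 4.1(a),(e),

$$-1<\varepsilon_2\le\varepsilon_1\le\chi-1\le1.\tag{4.21}$$

The second component of (4.17) minus the first is $\beta\Sigma(1\pm v\Theta)/(P_0Q_0)$, where

$$\Theta=\frac{P_0(\varepsilon_1-\varepsilon_2)}{\beta\Sigma}-\varepsilon_2=1+\frac{P_0\chi-1-\varepsilon_2}{\beta\Delta}.$$

The first expression shows that $\Theta\ge-1$. For an upper bound, note that $P_0-\vartheta=\Delta\Gamma/(\delta+\Delta)$. Also $\rho+\ell\le(\delta+\Delta)/2$, because $\rho\le(P+Q)/2$. By Lemma 4.1(a),(e) and (4.14),

$$P_0\chi-1-\varepsilon_2\le\frac{2\Delta\Gamma}{\delta+\Delta}\le\frac{\Delta\Gamma}{\rho+\ell}=\frac{\rho-\ell}{\delta}=\beta\Delta\Big(\frac1v-1\Big).$$

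Hence $v|\Theta|\le1$, which is the first statement.

Next we show that

$$\beta\Delta\varepsilon_1^2\le P_0Q_0,\qquad\beta\delta\varepsilon_2^2\le P_0Q_0.\tag{4.22}$$

- If $\varepsilon_1\ge0$, Lemma 4.1(d) gives $\beta\Delta\varepsilon_1^2\le\beta\Delta\varepsilon_1=P_0-\beta/\beta_1\le P_0-\beta P=P_0Q_0$.
- If $\varepsilon_2\ge0$, then $\delta\varepsilon_2^2\le\Delta\varepsilon_1^2$, and the previous case applies.
- If $\varepsilon_2<0$, then $|\varepsilon_2|\le1-\vartheta$ by Lemma 4.1(a),(e). Since $\Gamma>0$, we have $1-\vartheta<Q_0$ and $\beta\delta<P_0$. So $\beta\delta\varepsilon_2^2\le P_0Q_0^2\le P_0Q_0$.
- If $\varepsilon_1<0$, then (4.7) and $\chi\ge1$ give $\Delta|\varepsilon_1|\le\delta|\varepsilon_2|$. So $\Delta\varepsilon_1^2\le\delta\varepsilon_2^2$, and the previous case applies.

Since $v^2=\beta^2\delta\Delta/(P_0Q_0)$, (4.22) says that $1-v^2\varepsilon_1^2\ge Q_0$ and $1-v^2\varepsilon_2^2\ge P_0$. Therefore

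$$\tfrac14V_+\!\cdot V_-=\frac{n_1\Delta(1-v^2\varepsilon_1^2)}{\Sigma Q_0}+\frac{n_2\delta(1-v^2\varepsilon_2^2)}{\Sigma P_0}\ge\frac{n_1\Delta+n_2\delta}{\Sigma}.$$

By (4.5) this is (4.20). ∎

### D. Verification of condition A

The restrictions of $V_\pm$ do not both vanish. So (4.16) shows that $\Lambda_2>\Lambda_1$, and $\rho$ increases strictly from the pole to the equator. We may then write

$$V_\pm=x_\pm\Lambda+y_\pm N,$$

with $x_\pm\ge0$ by Lemma 4.2. By (4.15),

$$V_+-v\Lambda=(1-v)\big(1-\sqrt{P/Q},\ 1-\sqrt{Q/P}\big).$$

The first component is positive and the second is negative. As $\Lambda_2>\Lambda_1>0$, it follows that $y_+>0$. Now (4.18) gives

$$dW\cdot N=-\tfrac14C^2\rho^2\big[x_+|\Lambda|^2(V_-\!\cdot N)+y_+|N|^2(V_-\!\cdot\Lambda)\big]\le0,$$

because $V_-$, $N$ and $\Lambda$ all have positive components. This is the first half of (4.19).

Along the meridian, (4.18) gives

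$$\frac{dW}{d(\rho^2)}=\tfrac14C^2\big(y_+y_-|N|^2-x_+x_-|\Lambda|^2\big).$$

From (4.16), $(1+v)y_++(1-v)y_-=2(1-v^2)$, so $y_+y_-\le1-v^2$. Using (4.5), $P\le\delta(1-\sigma)$ and Lemma 4.1(b), we obtain

$$\frac1{C^2}\frac{dW}{d(\rho^2)}\le\tfrac14|N|^2=n_1+\tfrac13P\bar B\le J,\qquad J:=n_1+\tfrac13\delta\beta_2.$$

By (4.6) and Lemma 4.1(b),(c),

$$\frac{dJ}{ds}=\tfrac23(\beta_2-\bar B)+\frac\delta3\frac{d\beta_2}{ds}\le0.$$

So $J$ does not decrease from the pole to the equator. Integrating from the pole, where $W=0$, and using (4.20), we find

$$W\le C^2\rho^2J\le C^2\rho^2\big(n_1+\tfrac13\delta\bar B\big)\le\tfrac14C^2\rho^2|V_+||V_-|.$$

Condition A is proved.

### E. Verification of condition B

The Weyl coordinate $z$ is conjugate to $\rho$. So at points of the surface

$$dz=\tfrac12(Q_X\,dY-P_Y\,dX).\tag{4.23}$$

Differentiating (4.3) gives $Q_{XX}=2\kappa^2-4M(-u)$ and $-P_{YY}=2\kappa^2-4M(s)$. At a point of the meridian, $M\le m$ on $[0,s]$ by convexity, with strict inequality inside the interval. Integration in $Y$ therefore gives $-P_Y>YQ_{XX}$. Thus $2\,dz>d(YQ_X)$ as one moves towards the pole. Since $YQ_X=0$ at the equator,

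$$z_0>\tfrac12YS(1+\tau).\tag{4.24}$$

Here and below, all interior quantities are taken at the pole.

Near the pole, to first order in $\ell$ along the meridian,

$$\rho^2=\frac{\Sigma(1-\sigma)}{\sigma}\ell,\qquad z_0-z=\frac\ell2\Big[\frac{S(1+\tau)}{H\sigma}+\frac{H(1-\sigma)}{S\tau}\Big],$$

$$\nu-\nu_{\rm pole}=\frac{v^2}{2}=\frac{\sigma\ell}{2\Sigma(1-\sigma)}.$$

On the axis $d\nu=\frac12df$, which with (4.23) gives $g$. Comparison with $\nu-\nu_{\rm pole}=-g(z_0-z)+\frac12gK\rho^2$ then gives $K$. The results are

$$g=R\tau,\qquad K=R(1+\tau+j),\qquad R=\frac{S}{H\Sigma(1-\sigma)},\qquad j=\frac{H^2\sigma}{S^2\tau}.$$

So $K>g>0$, and

$$(1+\tau)\frac{K^2-g^2}{RK}=(1+\tau)\Big(1+\tau+j-\frac{\tau^2}{1+\tau+j}\Big)\ge1+2\tau+j(1+\tau).$$

By (4.24), condition B will follow if

$$F:=c\big[u(1-u)(1+2\tau)+s(1+s)(\sigma+\sigma/\tau)\big]-\Sigma(1-\sigma)\ge0.$$

Put $\gamma=Y\coth Y=(1+s)c$ and $\bar m=m/s>0$. From (2.5) and (4.3),

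$$\kappa^2=\gamma-\bar m,\qquad\sigma=\bar m+\tfrac12(1-c),\qquad u(1-u)(1+2\tau)=\kappa^2u+(1-2u)m.$$

Substitution gives the identity

$$\begin{aligned}F={}&(1-u)\Big\{\frac{1+c}2-c\gamma+\bar m\big[(1+2s)c-1\big]\Big\}+\Big[\frac{\gamma(1+c)}2-1\Big]\\&-\sigma(\gamma-1)+s\big[\gamma(\sigma+\sigma/\tau)-1+\sigma\big].\end{aligned}$$

We use four elementary facts.

- $(1+2s)c=2Y\coth2Y\ge1$.
- $c\gamma\le\sqrt c\le(1+c)/2$. The first step is Lazarević's inequality $(\sinh Y/Y)^3\ge\cosh Y$, which holds because $\sinh Y\cosh^{-1/3}Y$ has derivative at least 1.
- $\gamma(1+c)\ge2$. With $x=2Y$ this is the Wilker-type inequality $x\sinh x+x^2\ge4(\cosh x-1)$, which holds term by term in the power series.
- $0\le\gamma-1=sG[0,0,s]\le s/3$, by (4.1).

The first line of $F$ is therefore non-negative, and

$$F\ge s\big[\gamma\sigma+\sigma/\tau-1+\tfrac23\sigma\big]=s\sigma\big(\gamma+\tfrac23-\chi\big).$$

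By Lemma 4.1(a) and the third fact,

$$\chi\le\frac2{1+c}+\frac{2}{5(1+c)}\le\gamma+\frac25.$$

Hence $F>0$, and condition B is proved. Both conditions of Theorem I hold, which is impossible. This proves Theorem II. ∎

## 5. The case of the Kerr metric

For the Kerr exterior there is also a local obstruction, which needs no restriction on the parameters. The general Wahlquist solution [3] has two further constants, of mass and NUT type. They add $X_*\sin X\cos X$ to $Q$ and $-Y_*\sinh Y\cosh Y$ to $P$. We allow any $X_*$ and $Y_*$, and any range of $X$.

**Theorem III**

No open piece of the zero-pressure surface of a Wahlquist metric, with $P,Q>0$, can be matched to a Kerr metric by a matching that preserves the two symmetries.

*Proof.* Let $w=X+iY$ and $w_*=X_*+iY_*$. Then

$$f=\operatorname{Re}\mathcal E,\qquad \mathcal E(w)=1+\kappa^2-(w-w_*)\cot w.$$

On $f=1$ we have $d(L/f)=Pf_X\,dX+Qf_Y\,dY$. The twist form $\varpi=(f^2/\rho)\,{*d}(L/f)$ of the comoving Killing vector therefore equals $f_X\,dY-f_Y\,dX$ there. So on the surface

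$$\Xi:=df+i\varpi=\mathcal E'\,dw,\qquad Z:=\Xi\cdot\Xi=\mathcal E'^2.$$

Along the meridian, $dZ/\Xi=2\mathcal E''$.

The matching conditions make $f$ and $\Xi$ agree on the two sides. For any constant combination of the Kerr Killing vectors, $f$ and the components of $\Xi$ are rational in the Boyer–Lindquist variables $r$ and $\cos\theta$. The meridian would thus lie on the algebraic curve $f=1$, and $Z$ and $dZ/\Xi$ would be rational functions on that curve. So $\mathcal E'^2$ and $\mathcal E''$ would satisfy a non-trivial polynomial relation on an arc, and hence for all $w$.

With $A=w-w_*$ and $D=\cot w$,

$$\mathcal E'=A(1+D^2)-D,\qquad\mathcal E''=2(1+D^2)(1-AD).$$

The functions $w$ and $\cot w$ are algebraically independent, so the relation would hold identically in $A$ and $D$. But the Jacobian of $(\mathcal E'^2,\mathcal E'')$ with respect to $(A,D)$ equals $-8$ at $(0,1)$. This is a contradiction. ∎

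## 6. Concluding remarks

Theorems II and III answer the question about the Wahlquist surface raised in [2]. Its data are transcendental where those of Kerr are algebraic. Moreover, throughout the range (2.8), no other asymptotically flat vacuum can take the place of Kerr. Three points remain.

1. The metric (2.6) continues analytically through $X=\pi/2$, beyond Wahlquist's patch. Bodies that extend into this continuation are covered by Theorem III but not by Theorem II.

2. Theorem II uses asymptotic flatness only through $q\to0$. It does not exclude a Wahlquist body held in equilibrium by distant matter, as constructed for slow rotation in [10].

3. Theorem I uses no equation of state, and its conditions can be computed from the interior metric alone. It can therefore serve as an exact test for other candidate interiors, including the anisotropic fluids of Carter's family.
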